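# Topological classification of structurally stable diffeomorphisms of 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonatti, Grines and Pochinka proved that a Morse–Smale diffeomorphism of a closed 3-manifold is determined up to topological conjugacy by its *scheme*: a closed 3-manifold with a cohomology class and two transverse laminations. We remove the Morse–Smale hypothesis. The same scheme is a complete invariant in the presence of arbitrary horseshoes and one-dimensional attractors and repellers. With an additional marking, which cannot be omitted in general, it classifies all structurally stable diffeomorphisms of closed 3-manifolds outside two previously classified families on the 3-torus. The proof works in every dimension n ≥ 3 when all unstable dimensions are 0, 1, n−1 or n.

## 1. Introduction

### Previous results

A central problem in Smale's programme is to classify structurally stable diffeomorphisms up to topological conjugacy. For surfaces, see Bonatti and Langevin [BL]. In dimension three, complete invariants are known for the following classes.

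- Anosov diffeomorphisms (Franks [F], Newhouse [N]).
- Structurally stable diffeomorphisms with a two-dimensional expanding attractor or contracting repeller. Such a basic set is orientable (Zhuzhoma and Medvedev [ZM]). The manifold is then T³, and Grines and Zhuzhoma [GZ] classified these maps.
- Structurally stable diffeomorphisms all of whose basic sets are two-dimensional (Grines, Levchenko, Medvedev and Pochinka [GLMP]).
- Orientation-preserving Morse–Smale diffeomorphisms (Bonatti, Grines and Pochinka [BGP], concluding a series that includes [BGLP]).

Medvedev and Zhuzhoma [MZ] give a conjugacy criterion for wide classes of Axiom A maps. It assumes that a conjugacy is already given near the attractors and the unstable manifolds of all saddle sets, or near the dual set.

To my knowledge, no complete invariant was known for general structurally stable 3-diffeomorphisms with horseshoes. These are abundant: structurally stable diffeomorphisms with zero-dimensional nonwandering set are C⁰-dense among all diffeomorphisms [S1].

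### The invariant

Let M be a closed connected smooth n-manifold, n ≥ 3, not necessarily orientable. Let f be a C¹-structurally stable diffeomorphism of M. Equivalently, f satisfies Axiom A and strong transversality [R, M]. The *index* of a basic set is the dimension of its unstable manifolds. Let Ω_i be the union of the basic sets of index i.

Call f **admissible** if

- (a) every basic set has index 0, 1, n−1 or n;
- (b) no basic set of index 1 is a repeller, and no basic set of index n−1 is an attractor.

Condition (a) always holds when n = 3. For admissible f, put

$$A=W^u(\Omega_0\cup\Omega_1),\qquad R=W^s(\Omega_{n-1}\cup\Omega_n),\qquad V=M\setminus(A\cup R),$$
$$X=W^s(\Omega_1),\qquad Y=W^u(\Omega_{n-1}).$$

The quotient V/f is a closed manifold, possibly disconnected. The covering V → V/f defines a class η ∈ H¹(V/f; ℤ). The sets X∩V and Y∩V project to compact transverse codimension-one laminations Γˢ and Γᵘ. As in [BGP], the **scheme** of f is

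$$S_f=(V/f,\ \eta,\ \Gamma^s,\ \Gamma^u).$$

Primes denote objects attached to a second diffeomorphism f′. Two schemes are *equivalent* if some homeomorphism V/f → V′/f′ matches the classes and the laminations, leaf by leaf. This amounts to a homeomorphism φ: V → V′ that is *equivariant* (φf = f′φ) and carries the laminations X∩V and Y∩V to X′∩V′ and Y′∩V′.

The set A may cut a leaf of X into several pieces, and the scheme forgets which pieces belong together. To record this, fix a complete Riemannian metric on M∖R, and let dˢ be the path distance inside the leaves of X. A set of pairs of points of X∩V is **s-bounded** if it is relatively compact in V×V and dˢ is bounded on it. Define **u-bounded** sets symmetrically, using Y and M∖A. Neither notion depends on the metric (Lemma 2.2).

The **marked scheme** is the scheme together with these two families of sets. An equivalence of marked schemes is a map φ as above such that φ and φ⁻¹ preserve both families. The marking amounts to finitely many holonomy maps (Remark 3.2).

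### Results

**Theorem 1.** *Let f and f′ be structurally stable diffeomorphisms of closed connected 3-manifolds. Suppose each of their basic sets is zero-dimensional, a one-dimensional attractor, or a one-dimensional repeller. Then f and f′ are topologically conjugate if and only if their schemes are equivalent. The same holds in every dimension n ≥ 3 under condition* (a).

**Theorem 2.** *Two admissible diffeomorphisms are topologically conjugate if and only if their marked schemes are equivalent.*

In dimension three, an attractor of index 2 contains its unstable manifolds. So either it is a two-dimensional expanding attractor, or it has interior and equals M. Repellers of index 1 are symmetric. This gives the following.

**Corollary 3.** *Every structurally stable diffeomorphism of a closed connected 3-manifold belongs to exactly one of three conjugacy-invariant classes:*

1. *Anosov diffeomorphisms, classified in* [F, N];
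2. *diffeomorphisms with a two-dimensional expanding attractor or contracting repeller, classified in* [GZ, ZM];
3. *admissible diffeomorphisms, classified by their marked schemes.*

*On every closed connected 3-manifold other than T³, the marked scheme is therefore a complete invariant for all structurally stable diffeomorphisms.*

Theorem 1 contains the theorem of [BGP], which we do not use. As there, "classification" means a complete invariant. We do not characterize the schemes that occur, or give an algorithm for comparing them.

### Method

An equivalence φ need not extend continuously to A or R. In [BGP] it is corrected one saddle at a time, an induction that is unavailable when there are infinitely many saddles.

We first show that φ extends to X without correction (§3). We then cut the basins of the sinks open along X, obtaining a manifold with finitely many boundary components (§5). Along the boundary we insert a collar on which the new map is a product. The old map is compressed into the complement of the collar, which meets each arc of A∖X in at most one point, and the compression forces continuity there (§6). All displacements follow curves contracted by f⁻¹ (§4). This makes the corrections at A and at R compatible (§7).

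## 2. Preliminaries

We use standard hyperbolic theory as in [S2]. The letters C and λ denote constants, with 0 < λ < 1, and d is a Riemannian distance on the closed manifold. We may assume d ≤ dˢ. Throughout, f and f′ are admissible.

If W^u(Θ) meets W^s(Θ₁) for basic sets Θ and Θ₁, transversality gives ind Θ ≥ ind Θ₁. There are no cycles. By the filtration theorem, A is a compact attracting set with basin

$$B=M\setminus R,$$

and R is the dual repelling set. Fix a compact set B₀ with f(B₀) ⊂ int B₀, ⋂ f^k(B₀) = A and ⋃ f^{-k}(B₀) = B.

The action of f on V is free, proper and cocompact. A sequence in V tends to A exactly when it has the form f^{k_i}(x_i), with the x_i in a compact subset of V and k_i → +∞. The same holds for R with k_i → −∞. Equivariant homeomorphisms V → V′ preserve both properties.

Put

$$U=W^s(\Omega_0)=B\setminus X,\qquad \Lambda=A\cap X,\qquad \Delta=R\cap Y.$$

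The set Ω₀ consists of finitely many sinks. So U is open, X is closed in B, and Λ is compact.

**Lemma 2.1.** *Λ is a locally maximal hyperbolic set of index 1, with W^s(Λ) = X and W^u(Λ) = A∖Ω₀. These two sets are laminations with continuous tangent fields. The symmetric statements hold for Δ.*

*Proof.* Hyperbolicity follows from a standard argument (compare [SS]). At each point of Λ, transversality gives TM = TW^s ⊕ TW^u. Hence every nonzero vector over Λ has an unbounded orbit. By compactness there is m such that max_{|i|≤m} |Df^i v| ≥ 2|v| for all v over Λ.

For v ∈ TW^s, put s_j = sup_{k≥j} |Df^k v|, which is finite. Then s_{j+m} ≤ s_j/2, and consequently s₀ = max_{0≤k<m} |Df^k v| ≤ C|v|. Thus TW^s is uniformly contracted. The argument for TW^u is symmetric.

A full orbit in a compact subset of B∖Ω₀ lies in both A and X, so Λ is locally maximal. The formulas for W^s(Λ) and W^u(Λ) follow from Ω₁ ⊂ Λ ⊂ A∩X.

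Forward orbits of points of X near Λ stay near Λ, because A is attracting. Backward orbits of points of A near Λ stay near Λ, because inside A the set Λ is the repeller dual to Ω₀. So near Λ the sets X and A are the local stable and unstable laminations of Λ. Iteration finishes the proof. ∎

A leaf meets a lamination chart in countably many plaques. Hence a path lying in one leaf and one chart lies in one plaque. In particular, a homeomorphism between laminations that maps leaves to leaves is a homeomorphism for the leaf topologies.

**Lemma 2.2.**

1. *For compact D ⊂ X and L > 0 there is C such that dˢ(f^k x, f^k y) ≤ Cλ^k dˢ(x,y) whenever x ∈ D, dˢ(x,y) ≤ L and k ≥ 0.*
2. *A set of pairs of points of X∩V, relatively compact in V×V, is s-bounded if and only if d(f^k x, f^k y) → 0 uniformly on it as k → +∞.*

*Proof.* By completeness, leafwise paths of length at most L starting in D stay in a compact subset of X. This subset is attracted uniformly to Λ, near which leaves are uniformly contracted. This proves (1) and the forward implication in (2).

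Conversely, suppose the convergence is uniform. Then some fixed iterate takes each pair into a common local stable manifold of Λ. Pulling back by this iterate bounds dˢ. ∎

So the marked scheme is defined in topological terms. This proves necessity in Theorems 1 and 2. It also lets us replace f and f′ by nearby C^∞ diffeomorphisms, which are conjugate to them. **From now on f and f′ are C^∞**, and hence so are the individual leaves.

**Lemma 2.3.** *Every leaf of X meets V.*

*Proof.* The union F of the leaves of X contained in A is a compact invariant subset of Λ. Suppose it is nonempty. Since there are no cycles, we can choose a basic set Θ meeting F such that W^s(Θ) is disjoint from the unstable sets of all other basic sets meeting F.

The stable manifold of any orbit of Θ is dense in Θ. Hence Θ ⊂ F, and so W^s(Θ) ⊂ F. The α-limit set of a point of W^s(Θ) lies in F, and therefore in Θ. Thus W^s(Θ) = W^s(Θ)∩W^u(Θ) = Θ. So Θ is a repeller of index 1, contrary to (b). ∎

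In §§3–6 we assume only the following.

> **(H)** φ: V → V′ is an equivariant homeomorphism, φ(X∩V) = X′∩V′, and both φ and φ⁻¹ preserve s-bounded sets.

## 3. Extension over the stable lamination

Put X₀ = X∩B₀. The set D₀ = X₀∖f(int B₀) is a compact subset of V. The *depth* of x ∈ X₀ is

$$j(x)=\sup\{j\ge0: f^{-j}x\in X_0\}.$$

It is finite exactly when x ∈ V, and then f^{-j(x)}x ∈ D₀. It tends to infinity as x tends to Λ.

**Proposition 3.1.** *The set V is dense in each leaf of X, for the leaf topology. The restriction of φ to X∩V extends to an equivariant homeomorphism φ: X → X′ mapping leaves to leaves.*

*Proof.* By Lemma 2.3 and compactness of X₀, there are L > 0 and an open subset O ⊃ D₀ of X, with compact closure in X∩V, such that every point of X₀ is at dˢ-distance less than L from O.

For x ∈ X₀ and an integer 0 ≤ k ≤ j(x), a *k-approximant* of x is a point f^k v with v ∈ O and dˢ(f^{-k}x, v) < L. By Lemma 2.2 it is within leafwise distance Cλ^k of x. This proves density.

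If f^k v is a k-approximant and f^{k+1}w is a (k+1)-approximant of the same point, then dˢ(v, fw) is bounded by a constant. All such pairs (v, fw), together with the pairs (v,w) coming from two k-approximants of one point, form a single s-bounded set 𝒫₀. Its image under φ is s-bounded. By equivariance and Lemma 2.2 for f′, the φ-images of the two approximants are within Cλ^k of each other.

For x ∈ Λ, the images of its k-approximants therefore converge to a point of Λ′, which we call φ(x). A point x ∈ X₀∩V is its own j(x)-approximant. In both cases, summing a geometric series gives

$$d(\varphi(x),\varphi(x^{(k)}))\le C\lambda^k\quad\text{for every $k$-approximant $x^{(k)}$ of $x$.}\tag{3.1}$$

Let x_i → x ∈ Λ in X, and fix k. By continuity of the lamination, for large i we can choose k-approximants of x_i converging to a given k-approximant of x. Since φ is continuous on V, (3.1) gives limsup d(φx_i, φx) ≤ 2Cλ^k. As k is arbitrary, the extension is continuous.

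The same argument applies to φ⁻¹. By density, the two extensions are equivariant and mutually inverse. They preserve forward asymptotic pairs, and hence leaves. ∎

**Remark 3.2.** Only the set 𝒫₀ and its counterpart for f′ were used. Once φ extends to X, it preserves all s-bounded sets by Lemma 2.2. By compactness, 𝒫₀ is covered by finitely many sets of the following form: x and y lie in two given charts of X∩V, on plaques that correspond under a given holonomy map of X. In this sense the marking consists of finitely many holonomy maps.

## 4. An invariant transverse foliation

This section gives a substitute for the tubular families of Palis and Smale [PS]. The first lemma combines the fundamental neighbourhood argument of [HPPS] with the inclination lemma.

**Lemma 4.1.** *Let Θ be a locally maximal hyperbolic set of index u. Let O be an invariant open set containing W^s(Θ)∖Θ and disjoint from W^u(Θ).*

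1. *The set O ∪ W^u(Θ) is open.*
2. *Every continuous invariant field of u-planes on O that is transverse to the stable manifolds of Θ extends continuously by TW^u to O ∪ W^u(Θ).*

*Proof.* Let 𝒩 be a compact isolating neighbourhood of Θ carrying an unstable cone field. Let x_i → x ∈ W^u(Θ). By invariance we may assume that the backward orbit of x lies in int 𝒩. Let k_i ≤ ∞ be the number of consecutive backward iterates of x_i that lie in 𝒩. Then k_i → ∞.

If k_i = ∞, then x_i ∈ W^u(Θ), and the planes along its backward orbit lie in the cones. Otherwise, pass to a subsequence with f^{-k_i}x_i → y. The forward orbit of y lies in 𝒩, while f⁻¹y ∉ int 𝒩. Thus y ∈ W^s(Θ)∖Θ ⊂ O, and so x_i ∈ O for large i. This proves (1).

The plane at y enters the interior of the cone field after finitely many iterates. Hence, for each fixed j, the plane at f^{-j}x_i lies in the cone for large i. Any limit of the planes at x_i therefore has all its backward iterates in the cones, and so equals T_xW^u. ∎

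**Proposition 4.2.** *There are an invariant open set N, with X ∪ (A∖Ω₀) ⊂ N ⊂ B∖Ω₀, and a continuous invariant line field E on N with the following properties. The field E is uniquely integrable, transverse to X, and tangent to the unstable manifolds in A∖Ω₀. For each compact D ⊂ M∖Ω₀ there is C such that*

$$\|Df^{-k}|_{E_x}\|\le C\lambda^k\qquad(x\in D\cap N,\ k\ge0).\tag{4.1}$$

*Proof.* **A hyperplane field near Y.** The set W^s(Δ)∖Δ projects to a compact one-dimensional lamination in the closed manifold (W^u(Ω_n)∖Ω_n)/f. Choose a smooth hyperplane field on a neighbourhood of this lamination, transverse to it. Lift the field and apply Lemma 4.1 to Δ. We obtain a continuous invariant hyperplane field Π on an invariant neighbourhood of Y. It equals TY on Y and is smooth off Y.

**The line field.** Give V/f a smooth metric. By strong transversality, Π ≠ TΓˢ on Γˢ∩Γᵘ. Choose a smooth function χ: V/f → [0,1] equal to 1 near Γᵘ. Take its support inside the domain of Π, and so small that Π ≠ TΓˢ on Γˢ ∩ supp χ. For a tangent vector v, put

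$$\tilde v=(1-\chi)v+\chi\,\mathrm{pr}_\Pi v,$$

where pr_Π is orthogonal projection. If v is a unit normal to Γˢ, then ⟨ṽ,v⟩ > 0.

Let ν be a smooth line field near Γˢ that is close enough to the normal line field of Γˢ. The vectors ṽ with v ∈ ν then define a line field E near Γˢ, transverse to Γˢ. It is smooth off Γᵘ and lies in Π near Γᵘ. Along each leaf of Γᵘ it is tangent and smooth. Lift E to V and apply Lemma 4.1 to Λ. This gives N and E.

**The estimate.** Choose a metric adapted to Λ, Δ and Ω_n. Then Df⁻¹ contracts E near Λ, contracts Π near Δ, and contracts all vectors near Ω_n.

By Lemma 4.1(1) for f⁻¹, an invariant neighbourhood of Y∩V in V contains all points of V close enough to Δ. So E ⊂ Π at all points of N near Δ. Hence Df⁻¹ uniformly contracts E, wherever E is defined, in a neighbourhood of all basic sets other than the sinks.

Backward orbits starting in D avoid a fixed neighbourhood of Ω₀. Every orbit spends a uniformly bounded number of steps outside a given neighbourhood of the nonwandering set. This proves (4.1).

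**Unique integrability.** By (4.1), each compact integral arc of E lies in a single unstable manifold. If the arc meets A, this manifold is one-dimensional, and uniqueness is clear. If the arc meets Y, it lies in a leaf of Y, along which E is smooth. Otherwise it lies in V∖Y, where E is smooth. ∎

Solutions of a continuous, uniquely integrable differential equation depend continuously on initial conditions. So E is tangent to an invariant one-dimensional foliation 𝓕 of N, and A∖Ω₀ is a union of its leaves.

In a flow box of 𝓕, the plaques of X are disjoint graphs. Straightening them gives a **product chart** 𝔻×(−1,1) around each point of X. Here 𝔻 is an open (n−1)-disc, 𝓕 is vertical, and X = 𝔻×T with T closed in (−1,1).

## 5. Cutting along X

Let Û be the completion of U obtained by cutting B along X. In a product chart, each component 𝔻×(s,t) of U receives its own copy of those boundary plaques 𝔻×{s}, 𝔻×{t} that lie in the chart.

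Then Û is a smooth manifold with interior U. Let Σ be its boundary and ι: Û → B the natural immersion. Each component of Σ covers a leaf of X. Leaves are simply connected, so each component is a copy of a leaf. Both f and 𝓕 lift to Û. We measure lengths in M unless stated otherwise.

The construction is topologically natural. A point of Σ over x is a nested choice of a component of U∩O for every open neighbourhood O of x, and these components define the topology. Hence φ lifts to an equivariant homeomorphism

$$\varphi:\hat U_V\to\hat U'_V,\qquad\text{where }\hat U_V=\iota^{-1}(V),\quad \hat U'_V=\iota'^{-1}(V').$$

For z ∈ Σ, let r_z be the leaf of the lifted foliation starting at z. It is either a half-open ray or a compact arc ending at another point σ(z) ∈ Σ. In the second case we call it a **gap**. By transversality, the set G of endpoints of gaps is open in Σ, and the gaps over G form a continuous family that fills an open subset of Û.

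Product charts give the following alternative, according as the complementary intervals of T involved repeat or not.

> **(D)** If x_i ∈ U converges to x ∈ X, then along a subsequence either x_i converges in Û to a point over x, or the x_i lie on gaps whose lengths tend to 0.

Let K = Σ∩ι⁻¹(Λ), and let Σ₀ be the set of periodic points in Σ. Put Σ\* = Σ∖Σ₀ and K\* = K∖Σ₀. The next lemma is the classical argument on boundary periodic points; compare [NP, BL].

**Lemma 5.1.** *Σ has finitely many components, each a copy of the stable manifold of a unique point of Σ₀. For p ∈ Σ₀, the ray r_p is an unstable separatrix converging to a sink. For z ∈ K\*, the leaf r_z is a gap. Finally, ι⁻¹(A) is the union of Ω₀ and the leaves r_z with z ∈ K.*

*Proof.* Fix c > 0 smaller than the size of the local unstable manifolds of Λ. Let K_c be the set of z ∈ K such that r_z has length at least c.

Cover Λ by finitely many relatively compact subcharts of product charts. In each one, points of K_c border complementary intervals of T whose lengths are bounded below. There are finitely many such intervals. So K_c is relatively compact in Σ, and meets finitely many components.

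Every component L of Σ meets K. By expansion, each z ∈ K satisfies f^k z ∈ K_c for all large k. Hence L is periodic and itself meets K_c. So there are finitely many components. If f^m L = L, Lemma 2.2 shows that the f^m-orbits in L converge to a single fixed point p. Thus L is a copy of W^s(ιp).

The leaf r_p is invariant under f^m, so it is an entire separatrix. Apart from p it lies in U, so it converges to a sink.

If z ∈ K and r_z is not a gap, then r_z is an entire half of an unstable manifold. The backward orbit of z then stays in K_c. In a stable manifold W^s(p), only p has a backward orbit that is relatively compact for the leaf topology. So z ∈ Σ₀.

Finally, a point of (A∩U)∖Ω₀ lies on the unstable manifold of a point of Λ. Following that manifold to its first intersection with X gives the required z ∈ K. ∎

Let Z be the union of Ω₀ and the rays r_p with p ∈ Σ₀. It is a compact invariant subset of Û. Put Û\* = Û∖Z.

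**Lemma 5.2.** *The action of f on Û\* is free and proper.*

*Proof.* Every forward orbit in Û tends to Z.

No point x ∉ Z has a relatively compact backward orbit in Û. Such a point would lie over A, and hence on a gap r_z with z ∈ K\*. The gaps f^{-k}r_z have lengths tending to 0. But the lengths of gaps meeting a fixed compact subset of Û are bounded below.

It follows that Z is Lyapunov stable. Otherwise, orbits starting arbitrarily near Z would leave some fixed compact neighbourhood of Z. A limit of their first exit points would lie outside Z and have a relatively compact backward orbit.

So Z attracts compact subsets of Û uniformly, and the lemma follows. ∎

The map φ need not send gaps to gaps. The next lemma shows that it nearly does, with an error that vanishes near A.

**Lemma 5.3.** *For every ε > 0 there is δ > 0 with the following property. Let J ⊂ Û_V be a gap of length less than δ, with endpoints over a ∈ X₀ and b ∈ X. Then each point of φ(J) lies on a gap of length less than ε. The endpoints of this gap lie over points within ελ^{j(a)} of φ(a) and φ(b), respectively.*

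*Proof.* Put j = j(a), and let ε₁ > 0 be small. By (4.1), all the gaps f^{-i}J with i ≥ 0 have length at most Cδ.

The gap f^{-j}J has an endpoint over the compact set D₀ ⊂ V. By uniform continuity near D₀, the diameter of φ(f^{-j}J) tends to 0 with δ. So this arc lies in one of finitely many fixed product charts for f′. Its interior lies in a single component 𝔻×(s,t) of the complement of X′ in that chart.

Its endpoints lie on different boundary plaques of this component. Otherwise a small path in X′ would join them. The preimage of that path would be a small path in X joining the two ends of a short gap, which is impossible in a product chart.

So each point of φ(f^{-j}J) lies on a vertical gap J′₀ = {w}×[s,t]. For small δ, this gap has length less than ε₁, and its endpoints are within leafwise distance ε₁ of φ(f^{-j}a) and φ(f^{-j}b).

Put J′_i = f′^i(J′₀) for 0 ≤ i ≤ j. By Lemma 2.2, the endpoints of J′_i are within Cε₁λ^i of φ(f^{i-j}a) and φ(f^{i-j}b). For small δ, these two points are within ε₁ of each other. Indeed f^{i-j}a ∈ X₀, and by Proposition 3.1 the map φ is uniformly continuous on a compact neighbourhood of X₀ in X. So the endpoints of J′_i are at distance at most (2C+1)ε₁.

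By continuity of E′, there is ρ > 0 such that every 𝓕′-arc of length at most ρ near φ(X₀) is at most twice as long as the distance between its endpoints. Put ε₂ = 2(2C+1)ε₁, and choose ε₁ so that ε₂ < ε and ‖Df′‖ε₂ ≤ ρ. If i < j and J′_i has length at most ε₂, then J′_{i+1} has length at most ρ, and hence at most ε₂. By induction, J′_j is the required gap. ∎

**Lemma 5.4.** *The map φ: Σ∖K → Σ′∖K′ extends to an equivariant homeomorphism Σ → Σ′ covering φ: X → X′. On K\* it satisfies φσ = σ′φ.*

*Moreover, suppose z_i ∈ Σ∖K converges to z ∈ K\*, and u_i ∈ r_{z_i}. Then for large i the point φ(u_i) lies on a gap r′_{w_i}, with w_i → φ(z) in Σ′.*

*Proof.* Let z, z_i and u_i be as stated. Choose ε so that the closed 2ε-ball about each point of Λ′ lies in a product chart, and take δ from Lemma 5.3. After iterating backward, we may assume that r_z is shorter than δ. Its endpoints lie over distinct points a = ιz and b = ισz of Λ.

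The depths of the points ιz_i tend to infinity. By Lemma 5.3, φ(u_i) lies on a gap J′_i of length less than ε whose endpoints converge in B′ to φ(a) and φ(b). These limits are distinct.

In a product chart, J′_i is a vertical segment over a complementary interval (s_i,t_i) of T′. The numbers s_i and t_i converge to distinct limits, so the interval is eventually constant. Hence J′_i converges in Û′ to the vertical gap from φ(a) to φ(b). This limit does not depend on the sequences.

Taking u_i = z_i, and then u_i = σz_i, shows that φ(z_i) and φ(σz_i) converge to the two ends of this gap. Since Σ∖K is dense in Σ by Proposition 3.1, φ extends continuously to Σ\*, with φσ = σ′φ on K\*. The last assertion of the lemma also follows.

Each component of Σ\* is a punctured copy of ℝ^{n-1}, since n ≥ 3. It is mapped into one component of Σ′, by the lift of the leaf homeomorphism of Proposition 3.1. So φ extends over Σ₀. The same construction for φ⁻¹ gives the inverse. ∎

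## 6. Extension over the attracting set

### The collar

**Lemma 6.1.** *There are maps κ and Q with the following properties.*

1. *κ: Σ×[0,∞) → Û is an open embedding with κ(z,0) = z, κ(z,y) ∈ r_z and κ(fz,2y) = fκ(z,y). For p ∈ Σ₀, the fibre over p is all of r_p.*
2. *Over Σ\*, the map κ extends to a continuous proper map Σ\*×[0,∞] → Û\*. It is injective on (Σ∖K)×[0,∞]. For z ∈ K\* we have κ(z,∞) = κ(σz,∞), and the two fibres cover the gap r_z.*
3. *Q is an equivariant homeomorphism from Û_V onto the* **core** *Û_V ∖ κ(Σ×[0,∞)). It satisfies Q(z) = κ(z,∞) for z ∈ Σ∖K.*
4. *There is a compact family of compact 𝓕-arcs in Û\* such that, whenever Q(x) ≠ x, the points x and Q(x) lie on one iterate of one of these arcs. Each fibre of κ over Σ\* also lies on such an iterate.*

*Proof.* **Initial segments.** By Lemma 5.2, Û\* has an invariant Riemannian metric. For z ∈ Σ\*, parametrize r_z by arclength in this metric, and let ℓ(z) ∈ (0,∞] be half its length. The function ℓ is invariant and lower semicontinuous, and it is finite and continuous on G. Since Σ\*/f is compact, ℓ ≥ ℓ₀ for some constant ℓ₀ > 0.

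Choose an invariant continuous function χ: Σ\* → [0,1], supported in G and equal to 1 on K\*. Put c = χℓ + (1−χ)ℓ₀ and

$$\gamma(z,t)=r_z(t\,c(z)),\qquad (z,t)\in\Sigma^*\times[0,1].$$

The map γ is continuous and equivariant. Since c ≤ ℓ, it is an open embedding on Σ\*×[0,1). It is proper as a map to Û\*, because Σ\*/f is compact and the action on Û\* is proper. For z ∈ K\*, the point γ(z,1) = γ(σz,1) is the midpoint of r_z.

Choose an invariant continuous function θ: Σ\* → [1/2,1] that equals 1 exactly on K\*. For z ∉ K, define

$$Q(\gamma(z,t))=\gamma\big(z,\ \theta(z)+(1-\theta(z))t\big).$$

Let Q be the identity on the rest of Û_V. Then Q is a homeomorphism onto the complement in Û_V of {γ(z,t) : t < θ(z)}.

**A height function.** There is a smooth function τ on U∖Ω₀ with τ∘f = τ+1. The separatrices r_p project to finitely many disjoint smooth circles in (U∖Ω₀)/f. By adding a function pulled back from this quotient, we can give τ a positive derivative along each separatrix.

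Put H = 2^τ, so that H∘f = 2H. The sets {H ≥ const > 0} ∪ Ω₀ are compact in U. So H extends continuously by 0 to Σ.

The set where dH does not vanish on E is open and invariant, and it contains the open separatrices. Every point of U close to p ∈ Σ₀ in Û has a forward iterate close to a fixed fundamental segment of r_p. Hence this set, together with Σ, is a neighbourhood of Σ₀. By invariance it is a neighbourhood of all of Σ. By compactness of Σ\*/f, there is t₀ ∈ (0,1/2) such that t ↦ H(γ(z,t)) is strictly increasing on [0,t₀] for every z ∈ Σ\*.

**The collar coordinate.** Define

$$y(z,t)=\begin{cases}H(\gamma(z,t)),&0\le t\le t_0,\\[2pt] H(\gamma(z,t_0))\,\dfrac{\theta(z)-t_0}{\theta(z)-t},&t_0\le t\le\theta(z).\end{cases}$$

This is a continuous family of homeomorphisms [0,θ(z)] → [0,∞], and y(fz,t) = 2y(z,t). For z ∈ Σ\*, set κ(z,y(z,t)) = γ(z,t). For p ∈ Σ₀, let κ(p,y) be the point of r_p at which H = y.

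We check continuity at (p,y). As z ∈ Σ\* tends to p, we can write z = f^k z₀ with z₀ in a compact subset of Σ\* and k → ∞. Thus H(γ(z,t₀)) → ∞. So for z near p and y₁ near y, the point κ(z,y₁) is the first point of r_z at which H = y₁. The rays r_z converge to r_p on compact initial segments, and H is strictly increasing on r_p. Hence κ(z,y₁) → κ(p,y).

Thus κ is continuous and injective on Σ×[0,∞), and only Σ×{0} maps to the boundary. By invariance of domain, applied to the doubles, it is an open embedding. The remaining assertions follow from the properties of γ. For (4), use the arcs γ({z}×[0,1]) with z in a compact subset of Σ\* that meets every orbit. ∎

### The one-sided theorem

**Theorem 6.2.** *Assume* (H). *There is a conjugacy h: B → B′ that agrees with φ on X∩V. There are also continuous maps P: V → V and P′: V′ → V′, commuting with f and f′ respectively, such that*

$$P'\circ h=\varphi\circ P\quad\text{on }V,\tag{6.1}$$

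$$d(x,Px)\to0\ \text{ as }x\to R,\qquad d(x',P'x')\to0\ \text{ as }x'\to R'.\tag{6.2}$$

*Proof.* We insert a product collar. This is the classical device behind uniqueness of collars, and a form of it appears at the end of [BGP].

Apply Lemma 6.1 to f and to f′. By Lemma 5.1, Û∖Ω₀ is the disjoint union of the open collar κ(Σ×[0,∞)), the core, and the midpoints κ(z,∞) with z ∈ K\*. Define

$$h(\kappa(z,y))=\kappa'(\varphi z,y),\qquad h(Qu)=Q'(\varphi u).$$

The first formula includes y = ∞ for z ∈ Σ\*. The two formulas agree at κ(z,∞) = Q(z) for z ∉ K. The first is well defined at midpoints because φσ = σ′φ.

So h: Û∖Ω₀ → Û′∖Ω′₀ is an equivariant bijection. Its inverse is given by the same construction for φ⁻¹. At each stage it therefore suffices to prove continuity of h.

**Away from midpoints.** The map h is continuous on the open collar. It is also continuous on the open set Û_V, which is the union of two relatively closed sets: the core and κ((Σ∖K)×[0,∞]).

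**At a midpoint.** Let x_i → m = κ(z,∞), where z ∈ K\*.

Suppose first that x_i = κ(z_i,y_i). By properness, every subsequence of (z_i,y_i) has a further subsequence converging to (z,∞) or to (σz,∞). Hence h(x_i) → h(m).

Suppose instead that x_i = Q(u_i). For large i, both x_i and u_i lie on a gap r_{z_i}, with z_i ∉ K and z_i → z. By Lemma 5.4, φ(u_i) lies on a gap r′_{w_i} with w_i → φz. So h(x_i) lies in the core part of that gap, which is the subarc between κ′(w_i,∞) and κ′(σ′w_i,∞). The gaps converge to r′_{φz}, and both ends of this subarc converge to h(m). Hence h(x_i) → h(m).

**At the sinks.** The map h restricts to an equivariant homeomorphism U∖Ω₀ → U′∖Ω′₀. The components of these sets are the punctured basins of the individual sink points. A sequence in one component tends to the sink exactly when it has the form f^{k_i}(x_i), with the x_i in a compact subset of U∖Ω₀ and k_i → +∞. So h extends to a homeomorphism Û → Û′.

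**At X.** Define h: B → B′ by the map above on U and by φ on X. It is continuous on the open set U, and its restriction to X is continuous. Since Σ∖K is dense in Σ, Lemma 5.1 shows that U∩V is dense in U. So it remains to consider sequences x_i ∈ U∩V converging to a point x ∈ X. By equivariance we may assume x ∈ int B₀.

Apply (D). If x_i converges in Û, then h(x_i) → φ(x) by continuity on Û and Lemma 5.4.

Otherwise x_i lies on a gap J_i whose length tends to 0, so its endpoints tend to x. By either defining formula, h(x_i) lies on the leaf in Û′ through some point of φ(J_i). By Lemma 5.3 and continuity of φ on X, that leaf is a gap whose length tends to 0 and whose endpoints tend to φ(x). Hence h(x_i) → φ(x).

This proves that h: B → B′ is a conjugacy.

**The maps P and P′.** On Û_V, let P equal Q⁻¹ on the core, and put P(κ(z,y)) = z. This map is continuous, fixes the boundary, and maps each gap into itself. By (D), it induces a continuous map V → V equal to the identity on X∩V. Define P′ in the same way. Then (6.1) follows from the definition of h.

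If Px ≠ x, then x and Px lie on an arc f^k(I), with I in the compact family of Lemma 6.1(4). The arcs of this family have bounded length and project into a compact subset of B∖Ω₀. As x → R we must have k → −∞. By (4.1), the length of f^k(I) then tends to 0. This proves (6.2). ∎

## 7. Proofs of the main theorems

Necessity was proved in §2.

### Proof of Theorem 2

Let φ be an equivalence of marked schemes. Theorem 6.2 gives a conjugacy h₁: B → B′ and maps P₁, P′₁. Put φ₁ = h₁|_V.

We claim that φ₁ satisfies (H) for f⁻¹ and f′⁻¹. By (6.2), the points x and P₁x are backward asymptotic, uniformly for x in compact subsets of V. The same holds for P′₁. Since P′₁φ₁ = φP₁, it follows that x ∈ Y if and only if φ₁x ∈ Y′.

Let 𝒫 be a u-bounded set of pairs. By Lemma 2.2(2) for f⁻¹, the set P₁𝒫 is u-bounded. Hence so is φP₁𝒫 = P′₁φ₁𝒫. Since φ₁𝒫 is relatively compact, the same lemma shows that φ₁𝒫 is u-bounded. The identity P₁φ₁⁻¹ = φ⁻¹P′₁ gives the same conclusion for φ₁⁻¹. This proves the claim.

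Now apply Theorem 6.2 to f⁻¹, f′⁻¹ and φ₁. We obtain a conjugacy h₂: M∖A → M′∖A′ and maps P₂, P′₂ with

$$P_2'h_2=h_1P_2\quad\text{on }V.$$

The displacements of P₂ and P′₂ tend to 0 at A and A′ respectively.

Define h = h₁ on A and h = h₂ on M∖A. This is an equivariant bijection M → M′. To prove continuity, it suffices to consider sequences x_i ∈ V converging to a point a ∈ A. Then P₂x_i → a, and so

$$P_2'h_2(x_i)=h_1(P_2x_i)\longrightarrow h_1(a).$$

Also h₂(x_i) tends to A′, so d(h₂x_i, P′₂h₂x_i) → 0. Hence h₂(x_i) → h₁(a).

Thus h is a continuous bijection between compact manifolds, and so it is a conjugacy. ∎

### Proof of Theorem 1

The hypotheses imply (b), since a basic set excluded by (b) has dimension at least n−1 ≥ 2. By Theorem 2, it suffices to show that every equivalence of schemes preserves the marking.

**Step 1: for every leaf L of X, the set L∩V is connected.**

Let Θ be a basic set of index 1, and let S be its intersection with a compact local stable disc. Then S is zero-dimensional. This is clear if Θ is zero-dimensional. Otherwise Θ is a one-dimensional attractor. It then contains a copy of S×[0,1], whose dimension is dim S + 1.

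The set W^u(Θ) is a countable union of compact sets of the form S×[0,1], whose fibres are unstable arcs. By transversality, a compact plaque of L meets each fibre in a finite set. So its intersection with S×[0,1] is compact and totally disconnected.

By the countable closed sum theorem, L∩A is zero-dimensional. A zero-dimensional set does not separate ℝ^{n-1} when n ≥ 3 [HW, Chapters II and IV]. Hence L∩V is connected.

**Step 2: an equivalence φ of schemes preserves s-bounded sets.**

Suppose not. Then there are pairs (x_i,y_i) → (x,y) in (X∩V)², with dˢ(x_i,y_i) bounded and dˢ(φx_i,φy_i) → ∞. By Lemma 2.2, x and y lie on one leaf L. By Step 1, a path α in L∩V joins them.

For a large fixed m, the path f^m α lies in one plaque of a chart of X. Also f^m x_i and f^m y_i lie on a common plaque of that chart for all large i. Slide f^m α to this plaque, adjust its endpoints, and pull back by f^m. This gives leafwise paths α_i from x_i to y_i that converge uniformly to α. For large i they lie in V.

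The paths φα_i are leafwise and converge uniformly to φα. Divide the parameter interval into finitely many pieces, each mapped by φα into a relatively compact chart of X′. For large i, the path φα_i maps each piece into a single plaque of the corresponding chart. So dˢ(φx_i,φy_i) is bounded, a contradiction.

The same argument applies to φ⁻¹ and to u-bounded sets. ∎

## 8. Two examples

**The marking cannot be omitted from Theorem 2.** Let L be a hyperbolic automorphism of T². Let g be a diffeomorphism of ℝ with g(t+1) = g(t)+1, whose fixed points are hyperbolic sinks at ℤ and hyperbolic sources at ℤ+½. The map L×g descends to both manifolds

$$M_\pm=(T^2\times\mathbb R)\,/\,(x,t+1)\sim(\pm x,t).$$

Both quotient maps are structurally stable and admissible. In both cases V = T²×((0,½)∪(½,1)), with the same map and the same laminations. So the unmarked schemes coincide. But M₊ = T³ is not homeomorphic to M₋, whose first Betti number is 1.

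**Condition (a) cannot simply be dropped.** Both S²×S² and ℂP²#(−ℂP²) have handle decompositions with one 0-handle, one 4-handle, and two 2-handles attached along a Hopf link. Take the time-one maps of the corresponding Morse–Smale gradient flows, and let A be the sink. In both cases the orbit space of the punctured basin is S³×S¹, and the unstable manifolds of the saddles project to (Hopf link)×S¹. These data miss the framings, and the two manifolds are not homeomorphic.
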